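\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{\textbf{Optimal Alexandrov estimates under a lower density bound: rearrangement and sharp constants}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jin, Tu and Xiong showed that the exponent $1/n$ in the Alexandrov estimate for the difference of two convex functions can be doubled, up to logarithmic losses, when one of them has Monge-Amp\`ere density between two positive constants. We remove both the logarithmic losses and the upper bound on the density.

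For $n\ge3$ we obtain the optimal quadratic estimate on every bounded convex domain, with a constant independent of the domain and of the dimension. In the plane we obtain the optimal logarithmic estimate with its sharp leading coefficient, and a one-sided inequality that is sharp for every value of the discrepancy. The constant of the radial model is shown not to be a global constant for $n\ge3$. As an application, the Monge-Amp\`ere Sobolev inequality holds under a lower density bound alone.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded convex domain, and let $u,\varphi\in C(\overline\Omega)$ be convex functions that coincide on $\partial\Omega$. Denote their Monge-Amp\`ere measures by $\M u$ and $\M\varphi$, and define $a\ge0$ by
\begin{equation}\label{eq:a}
\omega_na^n=|\M u-\M\varphi|(\Omega),
\end{equation}
where $\omega_n=|B_1|$. The classical Alexandrov estimate gives $\|u-\varphi\|_{L^\infty(\Omega)}\le\operatorname{diam}(\Omega)\,a$.

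Jin, Tu and Xiong \cite[Theorem 1.1]{JTX} found that a much better bound holds for small $a$ if $0<\lambda\le\det D^2\varphi\le\Lambda$. When $B_1\subset\Omega\subset B_n$, they proved
\begin{equation}\label{eq:JTX}
\|u-\varphi\|_{L^\infty(\Omega)}\le C(n,\lambda,\Lambda)
\begin{cases}
a^2(|\log a|^2+1)&\text{if }n=2,\\
a^2(|\log a|+1)&\text{if }n\ge3.
\end{cases}
\end{equation}
They removed one power of $|\log a|$ under the further assumption that $\varphi$ extends to a larger domain as a strictly convex function with the same density bounds. The constant then depends on the modulus of convexity of the extension.

\subsection{Main results}

We show that the optimal orders require nothing except the lower bound
\begin{equation}\label{eq:lower}
\M\varphi\ge\lambda>0,\qquad\text{that is,}\quad \M\varphi(E)\ge\lambda|E|\quad\text{for all Borel sets }E\subset\Omega.
\end{equation}
In particular, $\M\varphi$ may have a singular part and infinite total mass, and $\varphi$ need not be strictly convex.

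\begin{Theorem}\label{thm:main}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain, and let $\varphi\in C(\overline\Omega)$ be a convex function satisfying \eqref{eq:lower}. Let $u\in C(\overline\Omega)$ be convex with $u=\varphi$ on $\partial\Omega$, and let $a\in(0,\infty)$ be given by \eqref{eq:a}. Then
\begin{align}
\|u-\varphi\|_{L^\infty(\Omega)}&\le 43\,\lambda^{-1/n}a^2&&\text{if }n\ge3,\label{eq:main3}\\
\|u-\varphi\|_{L^\infty(\Omega)}&\le \frac{a^2}{2\sqrt\lambda}\Big(\log^+\frac{\sqrt{\lambda|\Omega|}}{a}+3\Big)&&\text{if }n=2.\label{eq:main2}
\end{align}
\end{Theorem}

Both estimates are affine invariant. To discuss their sharpness, recall the radial models of \cite{JTX},
\[
W_a(x)=\int_0^{|x|}(r^n+a^n)^{1/n}\ud r,\qquad W_a^*(x)=\int_0^{|x|}(r^n-a^n)_+^{1/n}\ud r .
\]
They satisfy $\M W_a=1+\omega_na^n\delta_0$ and $\M W_a^*=1-\chi_{B_a}$. In the plane, $W_a$ is an exact extremizer for the lower deviation among all reference functions.

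\begin{Theorem}\label{thm:exact}
Let $\Omega\subset\R^2$ be a convex domain contained in an ellipse of area $\pi R^2$. Let $u,\varphi\in C(\overline\Omega)$ be convex, with $u\ge\varphi$ on $\partial\Omega$, and assume \eqref{eq:lower}. If $(\M u-\M\varphi)_+(\Omega)\le\pi a^2$, then
\begin{equation}\label{eq:exact}
\sup_\Omega(\varphi-u)\le\int_0^R\Big(\sqrt{\lambda r^2+a^2}-\sqrt\lambda\,r\Big)\ud r .
\end{equation}
For every $a$ and $R$, equality holds when $\Omega=B_R$, $\varphi=\frac{\sqrt\lambda}2|x|^2$, and $u$ is the function $\sqrt\lambda\,W_{a/\sqrt\lambda}+\mathrm{const}$ that equals $\varphi$ on $\partial B_R$.
\end{Theorem}

For $\lambda=1$, the right side of \eqref{eq:exact} is $\frac{a^2}2\big(\log\frac{2R}a+\frac12+o(1)\big)$ as $a\to0$. Hence the leading coefficient in \eqref{eq:main2} is sharp.

For $n\ge3$, the corresponding model constant is
\[
d_{n,0}=\int_0^\infty\big((r^n+1)^{1/n}-r\big)\ud r=\frac{\Gamma(1+\frac1n)\Gamma(1-\frac2n)}{2\,\Gamma(1-\frac1n)}\ge\frac12 .
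\]
It governs the asymptotics as $a\to0$ for a fixed $C^{2,\alpha}$ uniformly convex $\varphi$ \cite[Theorem 1.2]{JTX},\footnote{The scaling $(u,\varphi)\mapsto(tu,t\varphi)$ shows that the factor $\lambda_0$ in the upper bounds of that theorem should read $\lambda_0^{-1}$. We do not use that theorem.} and the sharp estimate for entire solutions \cite{JTX2}. One might therefore expect that $43$ can be replaced by $d_{n,0}$. This is false.

\begin{Proposition}\label{prop:constants}
For $n\ge3$, let $C_n^*$ be the best constant in \eqref{eq:main3}. Then
\[
d_{n,0}<2^{1-2/n}d_{n,0}\le C_n^*\le\frac{64(n-1)}{3(n-2)}.
\]
For all large $n$, the constant $d_{n,0}$ fails even among reference functions with $\det D^2\varphi\equiv1$.
\end{Proposition}

Thus \eqref{eq:main3} is optimal up to an absolute factor in all dimensions. We do not determine $C_n^*$, nor an exact counterpart of \eqref{eq:exact} for $\sup(u-\varphi)$.

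As an application we obtain a Sobolev inequality for the linearized Monge-Amp\`ere operator. Tian and Wang \cite{TW} proved such inequalities under a doubling-type condition on $\M\varphi$. The Alexandrov maximum principle alone yields the smaller exponent $\frac{2n}{n-1}$, with a constant depending on the diameter; see for instance \cite{RW}.

\begin{Corollary}\label{cor:sobolev}
Let $n\ge3$, let $\Omega\subset\R^n$ be a convex domain, and let $\varphi\in C^2(\Omega)$ be convex with $\det D^2\varphi\ge\lambda>0$. There is an absolute constant $C$ such that, for all $w\in C_c^1(\Omega)$,
\[
\Big(\int_\Omega|w|^{\frac{2n}{n-2}}\det D^2\varphi\ud x\Big)^{\frac{n-2}n}\le C\lambda^{-1/n}\int_\Omega(\Cof D^2\varphi)\nabla w\cdot\nabla w\ud x .
\]
\end{Corollary}

\subsection{Ideas of the proof}

The proof of \eqref{eq:JTX} in \cite{JTX} iterates a Harnack inequality over sections of $\varphi$. This needs two-sided density bounds, and the logarithm is lost on the way to $\partial\Omega$.

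For $n\ge3$ we work instead with Legendre transforms. These are defined on all of $\R^n$, so their sublevel sets never meet a boundary. We apply Schwarz symmetrization to both transforms. This preserves the value of $u-\varphi$ at a chosen point and, by the Brunn--Minkowski inequality, does not increase the energy $\int(\varphi-u)\ud(\M u-\M\varphi)$. Hypothesis \eqref{eq:lower} is used only once, together with the Bourgain--Milman inequality, to bound the volumes of the sublevel sets from below. What remains is an inequality in one variable.

That Schwarz symmetrization preserves joint convexity along a path, and that this yields inequalities for the Monge-Amp\`ere energy, is an idea of Berman and Berndtsson \cite{BB}. Related concavity principles underlie stability estimates in optimal transport \cite{DM}.

The sharp planar constants need a different argument. Coordinate functions solve the linearized equation, and their quadratic mean along the level curves of a capacitary potential satisfies $N''\ge N$. This is Carleman's convexity method. The resulting bound is akin to the Nitsche inequality \cite{IKO} and to area contraction for harmonic maps \cite{KK}. We integrate it along the isolated singularity solutions, whose extremal role was identified in \cite[Theorem 3.1]{JTX}. For the upper deviation we use a finite-dimensional maximization in place of the obstacle problem.

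\medskip
Section \ref{sec:notation} collects notation and known results. Section \ref{sec:rearr} contains the rearrangement inequality, from which \eqref{eq:main3} and Corollary \ref{cor:sobolev} are derived in Section \ref{sec:high}. Theorem \ref{thm:exact} and \eqref{eq:main2} are proved in Section \ref{sec:plane}, and Proposition \ref{prop:constants} in Section \ref{sec:optimal}.

\section{Notation and Conventions}\label{sec:notation}

Unless stated otherwise, $\Omega$ is a bounded convex domain and convex functions belong to $C(\overline\Omega)$. We write $\M f(E)=|\partial f(E)|$, and $\mu_+$ for the positive part of a locally finite signed measure $\mu$. The polar of a convex body $K$ is $K^\circ$. The Legendre transform and the linearized operator of $f$ are
\[
f^*(y)=\max_{x\in\overline\Omega}\,(x\cdot y-f(x)),\qquad L_fw=(\Cof D^2f)^{ij}w_{ij}=\operatorname{div}\big((\Cof D^2f)\nabla w\big).
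\]

\subsection{Reduction by normalization}

Multiplying $u$ and $\varphi$ by $\lambda^{-1/n}$ multiplies $a$ by the same factor and replaces $\lambda$ by $1$. We therefore take $\lambda=1$ in all proofs. The statements are also invariant under volume-preserving affine changes of variables.

\subsection{Known results}

For the following four facts, see \cite{F,Le}.

\begin{itemize}
\item[(F1)] For a.e.\ $y\in\R^n$, the maximum defining $f^*(y)$ is attained only at $\nabla f^*(y)$. For $w\in C_c(\Omega)$, one has $\int_\Omega w\ud\M f=\int_{\R^n}w(\nabla f^*(y))\ud y$.
\item[(F2)] If $f>g$ on $\partial\Omega$ and $E=\{f<g\}$, then $\M g(E)\le\M f(E)$.
\item[(F3)] Let $\Omega$ be smooth and uniformly convex. The Dirichlet problem for $\M$ has a unique solution for every finite nonnegative measure and all continuous boundary data. Solutions converge locally uniformly if the boundary data converge uniformly and the measures converge weakly with bounded masses. If the boundary data are smooth and the density is smooth and positive on $\overline\Omega$, then the solution is in $C^\infty(\overline\Omega)$.
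\item[(F4)] If $n=2$ and $\M f\ge c>0$, then $f$ is strictly convex. It is smooth in every open set on which $\M f$ has a smooth density.
\end{itemize}

We also use Kuperberg's form \cite[Corollary 1.8]{K} of the Bourgain--Milman inequality \cite{BM}. For every convex body $K\subset\R^n$ with the origin in its interior,
\begin{equation}\label{eq:BM}
|K|\,|K^\circ|\ge4^n\binom{2n}{n}^{-2}\omega_n^2\ge4^{-n}\omega_n^2 .
\end{equation}

\section{A rearrangement inequality}\label{sec:rearr}

In this section $0\in\Omega$. For a convex function $f$, the transform $f^*$ has compact sublevel sets and $\min f^*=-f(0)$. For $r,\rho\ge0$, define
\[
\Psi_f(r)=\min\big\{t\ge-f(0):\ |\{f^*\le t\}|\ge\omega_nr^n\big\},\qquad
f^\sharp(\rho)=\sup_{r\ge0}\,(\rho r-\Psi_f(r)).
\]
Then $\Psi_f$ is nondecreasing, and the sublevel sets of $y\mapsto\Psi_f(|y|)$ have the same volumes as those of $f^*$. Moreover, $f^\sharp$ is convex and nondecreasing, and
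\begin{equation}\label{eq:origin}
f^\sharp(0)=-\Psi_f(0)=f(0).
\end{equation}

\begin{Lemma}\label{lem:concave}
The function $\Psi_f$ is convex. If $f,g$ are convex and $f_s=(1-s)f+sg$ with $0\le s\le1$, then $f_s^\sharp\ge(1-s)f^\sharp+sg^\sharp$.
\end{Lemma}

\begin{proof}
From the definition, $f_s^*((1-s)y+sy')\le(1-s)f^*(y)+sg^*(y')$. Thus
\[
(1-s)\{f^*\le t\}+s\{g^*\le t'\}\subset\{f_s^*\le(1-s)t+st'\}.
\]
Take $t=\Psi_f(r)$ and $t'=\Psi_g(r')$. The Brunn--Minkowski inequality gives
\[
\Psi_{f_s}((1-s)r+sr')\le(1-s)\Psi_f(r)+s\Psi_g(r').
\]
The case $g=f$ is the first assertion. For the second, subtract both sides from $\rho((1-s)r+sr')$ and take the supremum over $r$ and $r'$.
\end{proof}

\begin{Proposition}\label{prop:rearr}
Let $f,g$ be convex, and suppose that $w=g-f$ has compact support in $\Omega$. Then there is $\rho_1>0$ such that $f^\sharp$ and $g^\sharp$ are Lipschitz on $[0,\rho_1]$, and their derivatives $q=(f^\sharp)'$ and $p=(g^\sharp)'$ satisfy
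\begin{align}
w(0)&=\int_0^{\rho_1}(q-p)\ud\rho,\label{eq:height}\\
\int_\Omega w\ud(\M f-\M g)&\ge\omega_n\int_0^{\rho_1}(q-p)(q^n-p^n)\ud\rho.\label{eq:energy}
\end{align}
\end{Proposition}

\begin{proof}
\textbf{Step 1.} Put $f_s=f+sw$ for $s\in[0,1]$. The subgradients of $f_s$ on $\supp w$ are bounded uniformly in $s$. For large $|y|$, the maximum defining $f_s^*(y)$ is therefore attained outside $\supp w$, and $f_s^*(y)$ does not depend on $s$. Consequently there is $r_1$ such that all the functions $\Psi_{f_s}$ coincide on $[r_1,\infty)$. Let $\rho_1$ be their common right derivative at $r_1$. It is positive if $r_1$ is chosen large.

For $\rho\le\rho_1$, the supremum defining $f_s^\sharp(\rho)$ is attained in $[0,r_1]$. Hence $f_s^\sharp$ is Lipschitz on $[0,\rho_1]$, with derivative in $[0,r_1]$. The value $f_s^\sharp(\rho_1)=\rho_1r_1-\Psi_f(r_1)$ is independent of $s$. Together with \eqref{eq:origin}, this proves \eqref{eq:height}.

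\textbf{Step 2.} Let $0\le r\le r_1$. The convex function $\Psi_{f_s}$ has a subgradient in $[0,\rho_1]$ at $r$. Set $q_s=(1-s)q+sp$, which is nondecreasing. By convex duality and Lemma \ref{lem:concave},
\begin{align*}
\Psi_{f_s}(r)=\max_{0\le\rho\le\rho_1}\big(\rho r-f_s^\sharp(\rho)\big)
&\le\max_{0\le\rho\le\rho_1}\big(\rho r-(1-s)f^\sharp(\rho)-sg^\sharp(\rho)\big)\\
&=\rho_1r-f^\sharp(\rho_1)+\int_0^{\rho_1}(q_s-r)_+\ud\rho,
\end{align*}
with equality when $s=0$. For $0\le z\le r_1$ we have $\int_{B_{r_1}}(z-|y|)_+\ud y=\omega_nz^{n+1}/(n+1)$. Equimeasurability now gives
\[
\int_{\R^n}(f_s^*-f^*)\ud y=\int_{B_{r_1}}(\Psi_{f_s}-\Psi_f)(|y|)\ud y\le\frac{\omega_n}{n+1}\int_0^{\rho_1}(q_s^{n+1}-q^{n+1})\ud\rho .
\]

\textbf{Step 3.} Testing the definition of $f_s^*(y)$ with $x=\nabla f^*(y)$ yields $f_s^*-f^*\ge-s\,w(\nabla f^*)$ a.e. By (F1), the left side of the last display is at least $-s\int w\ud\M f$. Dividing by $s$ and letting $s\to0$, we find
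\[
\int_\Omega w\ud\M f\ge\omega_n\int_0^{\rho_1}q^n(q-p)\ud\rho .
\]
Exchanging $f$ and $g$ gives $-\int w\ud\M g\ge\omega_n\int_0^{\rho_1}p^n(p-q)\ud\rho$. The sum of these two inequalities is \eqref{eq:energy}.
\end{proof}

\section{An optimal Alexandrov estimate in dimensions $n\ge3$}\label{sec:high}

\subsection{Proof of estimate \eqref{eq:main3}}

The density bound enters only through the next lemma.

\begin{Lemma}\label{lem:growth}
If $0\in\Omega$ and $\M f\ge1$, then $\Psi_f(r)\le\Psi_f(0)+4r^2$ for all $r\ge0$.
\end{Lemma}

\begin{proof}
Fix $t>0$ and let $K=\{f^*\le\Psi_f(0)+t\}$. Let $y_0$ be a minimum point of $f^*$, and let $P$ be the interior of $t(K-y_0)^\circ$.

If $x\in P$, then $x\cdot(y-y_0)<t$ for $y\in\partial K$. So $f^*(y)-x\cdot y$ is larger on $\partial K$ than at $y_0$, and it attains a minimum at an interior point $y$ of $K$. Thus $x\in\partial f^*(y)\subset\overline\Omega$. Since $P$ is open, it follows that $P\subset\Omega$ and $y\in\partial f(x)$.

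Let $P'$ be the set of points of $P$ at which $f$ is differentiable. We have shown that $\partial f(P')\subset K$, and hence
\[
t^n|(K-y_0)^\circ|=|P'|\le\M f(P')\le|K|.
\]
By \eqref{eq:BM}, $|K|\ge\omega_n(t/4)^{n/2}$. Now take $t=4r^2$.
\end{proof}

Estimate \eqref{eq:main3} follows by applying the next theorem to $(f,g)=(u,\varphi)$ and to $(f,g)=(\varphi,u)$, since $\frac{64(n-1)}{3(n-2)}\le\frac{128}3<43$.

\begin{Theorem}\label{thm:onesided}
Let $n\ge3$ and $a>0$. Let $f,g$ be convex with $g\le f$ on $\partial\Omega$, and suppose that $\M f\ge1$ or $\M g\ge1$. If $(\M f-\M g)_+(\Omega)\le\omega_na^n$, then
\[
\sup_\Omega(g-f)\le\frac{64(n-1)}{3(n-2)}\,a^2 .
\]
\end{Theorem}

\begin{proof}
We may assume that $g-f$ has a positive maximum, attained at $0\in\Omega$. For small $\varepsilon>0$, set
\[
\tilde g=\max\{f,g-\varepsilon\},\qquad w=\tilde g-f\ge0,\qquad h=w(0)=\max(g-f)-\varepsilon .
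\]
Then $w$ has compact support, $w\le h$, and $\M\tilde g=\M g$ on the open set $\{w>0\}$. Therefore $\int w\ud(\M f-\M\tilde g)\le\omega_na^nh$.

Apply Proposition \ref{prop:rearr} to $f$ and $\tilde g$, and put $m=\max\{p,q\}$ and $\delta=|q-p|$. Since $\delta\le m$ and $|q^n-p^n|\ge\delta m^{n-1}$, we obtain
\begin{equation}\label{eq:two}
h\le\int_0^{\rho_1}\delta\ud\rho,\qquad\int_0^{\rho_1}\delta^2m^{n-1}\ud\rho\le a^nh .
\end{equation}

We claim that $m(\rho)\ge\rho/16$ a.e. If $\M f\ge1$, Lemma \ref{lem:growth} gives $f^\sharp(\rho)\ge f^\sharp(0)+\rho^2/16$, and $q(\rho)\ge\rho/16$ by convexity. Suppose instead that $\M g\ge1$. We have $\tilde g\ge g-\varepsilon$, with equality at $0$. Hence
\[
\Psi_{\tilde g}(r)-\Psi_{\tilde g}(0)\le\Psi_g(r)-\Psi_g(0)\le4r^2,
\]
and $p(\rho)\ge\rho/16$ in the same way.

Where $m\le a$ we use $\delta\le a$, and elsewhere we use Young's inequality. This gives
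\[
\delta\le\frac{\delta^2m^{n-1}}{4a^n}+\min\Big\{a,\frac{a^n}{m^{n-1}}\Big\}.
\]
Integrating, and using \eqref{eq:two} and the claim, we arrive at
\[
h\le\frac h4+\int_0^\infty\min\Big\{a,\ a^n\Big(\frac{16}\rho\Big)^{n-1}\Big\}\ud\rho=\frac h4+\frac{16(n-1)}{n-2}\,a^2 .
\]
The theorem follows as $\varepsilon\to0$.
\end{proof}

\subsection{An application}

\begin{proof}[Proof of Corollary \ref{cor:sobolev}]
Mollification preserves the lower bound on the determinant, because $\det^{1/n}$ is concave. After shrinking the domain, we may thus assume that $\Omega$ is bounded, smooth and uniformly convex, and that $\varphi\in C^\infty(\overline\Omega)$. Write $\nu=\M\varphi$ and $\E(w)=\int(\Cof D^2\varphi)\nabla w\cdot\nabla w\ud x$.

Given $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$, solve
\[
-L_\varphi z=\eta\det D^2\varphi,\qquad\det D^2u=(1+\eta)^n\det D^2\varphi,
\]
with $z=0$ and $u=\varphi$ on $\partial\Omega$. The arithmetic-geometric mean inequality gives $L_\varphi(u-\varphi)\ge n\eta\det D^2\varphi$. So $nz\le\varphi-u$ by the maximum principle. In \eqref{eq:main3} we have $\omega_na^n\le2^n\int\eta\ud\nu$, and $\omega_n^{-2/n}\le n/4$. Hence $z\le43(\int\eta\ud\nu)^{2/n}$.

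For a Lipschitz function $v$ with compact support, integration by parts and the Cauchy--Schwarz inequality yield
\[
\Big(\int v\eta\ud\nu\Big)^2\le\E(v)\E(z)=\E(v)\int z\eta\ud\nu\le43\,\E(v)\Big(\int\eta\ud\nu\Big)^{1+2/n}.
\]
We finish with Maz'ya's truncation argument \cite{Ma}. For $k\in\mathbb Z$, take $v=v_k=\min\{(|w|-2^{k-1})_+,2^{k-1}\}$ and let $\eta$ increase to the indicator of $E_k=\{|w|>2^k\}$. Then $4^{k-1}\nu(E_k)^{1-2/n}\le43\,\E(v_k)$. Since $\sum_k\E(v_k)=\E(w)$,
\[
\Big(\int|w|^{\frac{2n}{n-2}}\ud\nu\Big)^{1-2/n}\le\sum_k4^{k+1}\nu(E_k)^{1-2/n}\le16\cdot43\,\E(w).\qedhere
\]
\end{proof}

\section{Sharp constants in dimension two}\label{sec:plane}

Throughout this section, $\Omega\subset B_R\subset\R^2$, and $J$ is the counterclockwise rotation by $\pi/2$.

Let $\psi$ be convex and smooth near a smooth Jordan curve $\gamma\subset\Omega$. Let $E$ be the region enclosed by $\gamma$, with outer normal $\nu$. Applying Stokes' theorem to mollifications of $\psi$ and passing to the limit, we get
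\begin{equation}\label{eq:stokes}
\M\psi(E)=\frac12\oint_\gamma\nabla\psi\wedge\mathrm d\nabla\psi,\qquad
\oint_\gamma(x-\bar x)\cdot(\Cof D^2\psi)\nu\ud s=\Delta\psi(E)\ge0
\end{equation}
for any $\bar x\in\R^2$. If $f,g$ are two such functions and $\psi=(f+g)/2$, the first identity gives
\begin{equation}\label{eq:flux}
\M f(E)-\M g(E)=\oint_\gamma(\Cof D^2\psi)\nabla(f-g)\cdot\nu\ud s .
\end{equation}
Wherever $f$ and $g$ are smooth, we also have $L_\psi(f-g)=\det D^2f-\det D^2g$.

\subsection{A bound for capacitary potentials}

\begin{Lemma}\label{lem:modulus}
Let $K\subset\Omega$ be compact and connected. Let $\psi$ be convex in $\Omega$ and smooth in $\Omega\setminus K$, with $\det D^2\psi\ge1$ there, and put $A=\Cof D^2\psi$. Suppose that $\tau\in C(\overline\Omega)\cap C^\infty(\Omega\setminus K)$ satisfies
\[
L_\psi\tau=0\ \text{ and }\ 0<\tau<T\quad\text{in }\Omega\setminus K,\qquad\tau=0\ \text{ on }K,\qquad\tau=T\ \text{ on }\partial\Omega,
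\]
and that the outward flux of $A\nabla\tau$ through curves surrounding $K$ is $2\pi$. If $b>0$ and $|K|+\M\psi(K)\ge\pi b^2$, then:
\begin{itemize}
\item[(i)] $T\le\log^+(R/b)+1+\log2$;
\item[(ii)] $T\le\arsinh(R/b)$ if $K$ is a single point.
\end{itemize}
\end{Lemma}

\begin{proof}
\textbf{Step 1. Coordinates.} For $0<t<T$, the maximum principle shows that $E_t=\{\tau<t\}$ and $\{x\in\overline\Omega:\tau>t\}$ are connected. Every regular level set is therefore a single Jordan curve. Critical points of $\tau$ are isolated and have negative index \cite{HW}. The indices add up to zero in the annulus between two regular levels, so $\tau$ has no critical points in $\Omega\setminus K$.

Since $A\nabla\tau$ is divergence free, the equation $\nabla\theta=JA\nabla\tau$ defines $\theta$ modulo $2\pi$. The pair $(\tau,\theta)$ is then a diffeomorphism of $\Omega\setminus K$ onto $(0,T)\times\R/2\pi\mathbb Z$. We regard $x$ and $y=\nabla\psi(x)$ as functions of $(\tau,\theta)$. With $Q=A\nabla\tau\cdot\nabla\tau$, we have $x_\tau=A\nabla\tau/Q$ and $x_\theta=J\nabla\tau/Q$. Put $\sigma=\det D^2\psi\ge1$. The identities $(D^2\psi)J=JA$ and $(D^2\psi)A=\sigma I$ give
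\begin{equation}\label{eq:CR}
y_\theta=Jx_\tau,\qquad y_\tau=-\sigma Jx_\theta,\qquad\text{and hence}\qquad x_{\tau\tau}+(\sigma x_\theta)_\theta=0 .
\end{equation}

\textbf{Step 2. Differential inequalities.} Let $\langle\cdot\rangle$ denote the average in $\theta$ on the level $\tau=t$. By \eqref{eq:CR}, $\langle x_\tau\rangle=0$, so $\bar x=\langle x\rangle$ is independent of $t$. Define
\[
N(t)=\langle|x-\bar x|^2\rangle^{1/2}\in(0,R].
\]
Along a level curve, $x_\tau\ud\theta=A\nu\ud s$. Thus \eqref{eq:stokes} gives $NN'=\langle(x-\bar x)\cdot x_\tau\rangle\ge0$. By \eqref{eq:CR},
\begin{equation}\label{eq:second}
\tfrac12(N^2)''=\langle|x_\tau|^2\rangle+\langle\sigma|x_\theta|^2\rangle .
\end{equation}
The Cauchy--Schwarz inequality gives $(N')^2\le\langle|x_\tau|^2\rangle$, and Wirtinger's inequality gives $N^2\le\langle|x_\theta|^2\rangle$. Therefore
\begin{equation}\label{eq:carleman}
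N''\ge N .
\end{equation}
The same two inequalities, with \eqref{eq:stokes} and \eqref{eq:CR}, also give
\[
|E_t|=\pi\langle x\wedge x_\theta\rangle\le\pi\langle|x_\theta|^2\rangle,\qquad
\M\psi(E_t)=\pi\langle y\wedge y_\theta\rangle\le\pi\langle|y_\theta|^2\rangle=\pi\langle|x_\tau|^2\rangle .
\]
As $K\subset E_t$, \eqref{eq:second} implies $(N^2)''\ge2b^2$. Since $(N^2)'\ge0$, we conclude that $N(t)\ge bt$.

\textbf{Step 3. Conclusion.} If $T>1$, then \eqref{eq:carleman} and $N'(1)\ge0$ yield $R\ge N(t)\ge b\cosh(t-1)$ for $1\le t<T$. This proves (i).

If $K$ is a point, then $N(0^+)=0$, and $N'$ is bounded near $0$ by convexity. The function $N'\sinh t-N\cosh t$ vanishes at $0^+$ and is nondecreasing by \eqref{eq:carleman}. So $N(t)/\sinh t$ is nondecreasing, and its limit at $0^+$ is at least $b$. Hence $b\sinh T\le R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}

After an affine change of variables, $\Omega\subset B_R$. Denote the right side of \eqref{eq:exact}, with $\lambda=1$, by $H(a)$. Differentiation in $a$ shows that
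\[
H(a)=\int_0^ab\,\arsinh(R/b)\ud b .
\]
Fix $x_0\in\Omega$. By shrinking $\Omega$ and adding an arbitrarily small constant to $u$, we may assume that $\Omega$ is smooth and uniformly convex, that both measures are finite, and that $u>\varphi$ on $\partial\Omega$. For $b\ge0$, let $u_b$ solve
\[
\M u_b=\M\varphi+\pi b^2\delta_{x_0}\quad\text{in }\Omega,\qquad u_b=\varphi\quad\text{on }\partial\Omega .
\]
As in \cite{JTX}, we have $u(x_0)\ge u_b(x_0)$ for $b>a$. Otherwise $E=\{u<u_b\}$ contains $x_0$, and (F2) gives the contradiction
\[
\M\varphi(E)+\pi b^2\le\M u(E)\le\M\varphi(E)+\pi a^2 .
\]
It therefore suffices to prove that $\varphi(x_0)-u_b(x_0)\le H(b)$ for every $b>0$. Approximate the boundary data of $\varphi$ by smooth data, and the measure $\M\varphi-1$ by smooth positive densities. By (F3), we may then assume that $\varphi\in C^\infty(\overline\Omega)$. By (F4), each $u_b$ is smooth in $\Omega\setminus\{x_0\}$.

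Let $0<b<b'$, and set $w=u_b-u_{b'}$ and $\psi=(u_b+u_{b'})/2$. In $\Omega\setminus\{x_0\}$ we have $L_\psi w=0$, and $\det D^2\psi\ge1$ by the concavity of $\det^{1/2}$. The comparison principle and the strong maximum principle give $0<w<w(x_0)$ there. By the Brunn--Minkowski inequality,
\[
\M\psi(\{x_0\})=\big|\tfrac12\partial u_b(x_0)+\tfrac12\partial u_{b'}(x_0)\big|\ge\pi b^2 .
\]
By \eqref{eq:flux}, the function $\tau=2(w(x_0)-w)/(b'^2-b^2)$ has flux $2\pi$. Lemma \ref{lem:modulus}(ii) now gives
\[
u_b(x_0)-u_{b'}(x_0)\le\frac{b'^2-b^2}2\,\arsinh(R/b).
\]
Summing over partitions of an interval $[\varepsilon,b]$ and refining them, we obtain $u_\varepsilon(x_0)-u_b(x_0)\le H(b)$. By (F3), $u_\varepsilon(x_0)\to\varphi(x_0)$ as $\varepsilon\to0$. This proves \eqref{eq:exact}. The equality case follows from the formula for $W_a$. \qed

\subsection{Proof of estimate \eqref{eq:main2}}

Define
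\[
\Theta(a)=\int_0^ab\,\big(\log^+(R/b)+2\big)\ud b ,
\]
and note that $H\le\Theta$. The remaining difficulty is that $\M u$ need not be bounded below. The next lemma deals with this. In its proof, a maximality condition forces the missing mass into a superlevel set of a Green's function.

\begin{Lemma}\label{lem:removal}
Let $\Omega$ be smooth and uniformly convex. Let $u,\phi$ be convex functions with the same boundary values and finite Monge-Amp\`ere masses. Suppose that $\M\phi\ge1$ and $\M\phi-\M u=\zeta\ud x$, where $0\le\zeta\le1$ and $\int_\Omega\zeta\ud x=\pi a^2$. Then $u-\phi\le\Theta(a)$.
\end{Lemma}

\begin{proof}
Fix $x_0\in\Omega$. Approximate the boundary data by smooth data, $\M\phi-1$ by smooth positive densities, and $\zeta$ in $L^1$. By (F3), we may assume that
\[
u,\phi\in C^\infty(\overline\Omega),\qquad\det D^2\phi>1\ \text{ on }\overline\Omega,\qquad\zeta\in C_c^\infty(\Omega\setminus\{x_0\}),\quad0\le\zeta\le1 .
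\]
Use a partition of unity to write $\zeta=\sum_{j=1}^k\zeta_j$, where each $\zeta_j\ge0$ is smooth, not identically zero, and has support of diameter at most $\delta$. For $\xi\in[0,1]^k$, solve
\[
\det D^2\phi_\xi=\det D^2\phi-\sum_j\xi_j\zeta_j\quad\text{in }\Omega,\qquad\phi_\xi=\phi\quad\text{on }\partial\Omega .
\]
Thus $\phi_0=\phi$ and $\phi_{(1,\dots,1)}=u$. Define $b(\xi)\ge0$ by $\pi b(\xi)^2=\sum_j\xi_j\int\zeta_j\ud x$. Let $G_\xi>0$ be the Dirichlet Green's function of $-L_{\phi_\xi}$ with pole $x_0$. By (F3) and the implicit function theorem, $\phi_\xi(x_0)$ is $C^1$ in $\xi$, with
\[
\partial_{\xi_j}\phi_\xi(x_0)=\int_\Omega G_\xi\zeta_j\ud x .
\]

\textbf{Step 1.} Given $\varepsilon\in(0,1)$, we claim that $\delta$ can be chosen so small that
\begin{equation}\label{eq:osc}
\min_{\supp\zeta_j}G_\xi\ge(1-\varepsilon)\max_{\supp\zeta_j}G_\xi\qquad\text{for all }j\text{ and }\xi .
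\end{equation}
Whatever the partition, the functions $\phi_\xi$ lie between $\phi$ and $u$, and their densities lie between two fixed positive constants. For $z\in\supp\zeta$, consider the sections
\[
S_t(z)=\{x\in\Omega:\ \phi_\xi(x)<\phi_\xi(z)+\nabla\phi_\xi(z)\cdot(x-z)+t\}.
\]
By (F4) and compactness, there is a uniform $t_0>0$ with $S_{2t_0}(z)\Subset\Omega\setminus\{x_0\}$. The uniform interior Lipschitz bound gives $B_{ct}(z)\subset S_t(z)$ for $t\le t_0$, with a uniform $c>0$.

The Harnack inequality of Caffarelli and Guti\'errez \cite{CG} (see also \cite{Le}) states that $\sup_{S_t(z)}v\le C\inf_{S_t(z)}v$ for nonnegative solutions of $L_{\phi_\xi}v=0$ in $S_{2t}(z)\Subset\Omega$. Here $C$ depends only on the density bounds. Iterating it shows that the oscillation of $G_\xi$ on $S_{2^{-i}t_0}(z)$ is at most $C\gamma^iG_\xi(z)$, with a uniform $\gamma<1$. This proves \eqref{eq:osc}.

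\textbf{Step 2.} Let $\xi$ maximize $\phi_\xi(x_0)-(1-\varepsilon)^{-1}\Theta(b(\xi))$ on $[0,1]^k$. Suppose that $\xi\ne0$. Put $b=b(\xi)>0$ and $T=\log^+(R/b)+2$. If $\xi_j>0$, the partial derivative in $\xi_j$ is nonnegative at the maximum, that is,
\[
\int_\Omega G_\xi\zeta_j\ud x\ge\frac{T}{2\pi(1-\varepsilon)}\int_\Omega\zeta_j\ud x .
\]
By \eqref{eq:osc}, $\supp\zeta_j$ is then contained in $K=\{2\pi G_\xi\ge T\}$. The set $K$, which includes the pole, is compact, and it is connected by the maximum principle.

It follows that $\det D^2\phi_\xi\ge1$ outside $K$. Since $\sum_j\xi_j\zeta_j\le1$, it also follows that $|K|\ge\pi b^2$. Lemma \ref{lem:modulus}(i), with $\psi=\phi_\xi$ and $\tau=(T-2\pi G_\xi)_+$, gives $T\le\log^+(R/b)+1+\log2$. This contradicts the definition of $T$.

Hence the maximum is attained at $\xi=0$. Comparing with $\xi=(1,\dots,1)$, we get $u(x_0)-\phi(x_0)\le(1-\varepsilon)^{-1}\Theta(a)$. Now let $\varepsilon\to0$.
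\end{proof}

\begin{proof}[Proof of \eqref{eq:main2}]
By John's theorem, we may assume that $\Omega\subset B_R$ with $\pi R^2\le4|\Omega|$. Theorem \ref{thm:exact} gives $\varphi-u\le\Theta(a)$.

For the other side, fix $\varepsilon>0$. Choose a smooth uniformly convex $\Omega'\Subset\Omega$ so large that $|u-\varphi|\le\varepsilon$ outside $\Omega'$. Write $(\mathrm dx-\M u)_+=\zeta\ud x$, so that $0\le\zeta\le1$, and solve
\[
\M\phi=\M u+\zeta\ud x\quad\text{in }\Omega',\qquad\phi=u\quad\text{on }\partial\Omega' .
\]
Then $\M\phi\ge1$. Because $\M\varphi\ge1$, we have
\[
(\M\varphi-\M\phi)_++\zeta\ud x=(\M\varphi-\M u)_+\quad\text{in }\Omega' .
\]
Let $\pi a_1^2$ and $\pi a_2^2$ be the masses of the two terms on the left, so that $a_1^2+a_2^2\le a^2$. Theorem \ref{thm:exact}, with reference function $\phi$, gives $\phi-\varphi\le\varepsilon+\Theta(a_1)$ in $\Omega'$. Lemma \ref{lem:removal} gives $u-\phi\le\Theta(a_2)$ in $\Omega'$.

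For $b\le a$ we have $\log^+(R/b)\le\log^+(R/a)+\log(a/b)$. Hence, whenever $a_1^2+a_2^2\le a^2$,
\[
\Theta(a_1)+\Theta(a_2)\le\sum_{i=1}^2\frac{a_i^2}2\Big(\log^+\frac Ra+\frac52+\log\frac a{a_i}\Big)\le\frac{a^2}2\Big(\log^+\frac Ra+\frac52+\frac1e\Big).
\]
In particular, the right side also bounds $\Theta(a)$. Finally, $R\le\frac2{\sqrt\pi}|\Omega|^{1/2}$ and $\frac52+\frac1e+\log\frac2{\sqrt\pi}<3$. Letting $\varepsilon\to0$ proves \eqref{eq:main2}.
\end{proof}

\section{Optimality of the constants}\label{sec:optimal}

\begin{proof}[Proof of Proposition \ref{prop:constants}]
The upper bound is Theorem \ref{thm:onesided}. For the lower bound, take $\Omega=B_R$ with $R>1$, $\varphi=W_1$, and $u=W_1^*+\mathrm{const}$ with the same boundary values. Then $\M\varphi\ge1$ and $a^n=2$, while
\[
u(0)-\varphi(0)=\int_0^R\big((r^n+1)^{1/n}-(r^n-1)_+^{1/n}\big)\ud r\longrightarrow2d_{n,0}\qquad\text{as }R\to\infty .
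\]
The limit holds because the two graphs in the integrand are reflections of each other across the diagonal. Hence $C_n^*\ge2^{1-2/n}d_{n,0}$.

For the last assertion, take $\Omega=(-\pi/2,\pi/2)^n$ and $u=0$. Let $\varphi$ solve $\det D^2\varphi=1$ with zero boundary values; it is smooth in $\Omega$ (see \cite{F,Le}). For $0<c<n/2$, set
\[
V=-2\sum_{i=1}^n\log\cos x_i,\qquad z=-c\,e^{-V/n}.
\]
Then $z=0$ on $\partial\Omega$, $D^2z\le\frac{|z|}nD^2V$, and $\det D^2V=2^ne^V$. At an interior maximum of $\varphi-z$ we would have
\[
1=\det D^2\varphi\le(|z|/n)^n\det D^2V=(2c/n)^n<1 .
\]
So $\varphi\le z$, and $\varphi(0)\le-n/2$. Since $\omega_na^n=\pi^n$, Stirling's formula gives
\[
\frac{\|u-\varphi\|_{L^\infty(\Omega)}}{a^2}\ge\frac{n\,\omega_n^{2/n}}{2\pi^2}\longrightarrow\frac e\pi>\frac12=\lim_{n\to\infty}d_{n,0}.\qedhere
\]
\end{proof}

\begin{Remark}
The use of \eqref{eq:BM} cannot be avoided: a bound $C_n^*\le C$ for all $n$ implies the Bourgain--Milman inequality. Indeed, let $K$ be a convex body with the origin in its interior, and let $\varphi$ solve $\det D^2\varphi=1$ in $K$ with zero boundary values. Comparison with $u=0$ gives $D:=\|\varphi\|_{L^\infty}\le C(|K|/\omega_n)^{2/n}$. By convexity, $\partial\varphi(\frac12K)\subset2DK^\circ$. Therefore $2^{-n}|K|\le(2D)^n|K^\circ|$, and so $|K||K^\circ|\ge(4C)^{-n}\omega_n^2$.
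\end{Remark}

\end{document}
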